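\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\par\smallskip}

\title{Almost all 5-regular graphs are $\Z_3$-connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaeger, Linial, Payan and Tarsi conjectured in 1992 that every 5-edge-connected graph is $\Z_3$-connected. We prove that this holds for almost all 5-regular graphs. More generally, for every $k\ge3$, a random $(2k-1)$-regular graph asymptotically almost surely has orientations realising all feasible prescriptions of the out-degrees modulo $k$. No smaller odd degree has this property.
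\end{abstract}

\section{Introduction}

Fix an integer $k\ge3$. A {\em prescription} on a graph $G=(V,E)$ is a function $t:V\to\{0,\dots,k-1\}$ whose values sum to $|E|$ modulo $k$. An orientation {\em realises} $t$ if its out-degrees satisfy
$$
d^+(v)\equiv t(v)\pmod k\qquad\text{for all }v\in V,
$$
and $G$ is {\em strongly $\Z_k$-connected} if every prescription is realised. For $k=3$ this is the $\Z_3$-connectivity of Jaeger, Linial, Payan and Tarsi~\cite{JLPT}. A nowhere-zero 3-flow corresponds to just one of the $3^{|V|-1}$ prescriptions. The following conjecture from~\cite{JLPT} would imply Tutte's 3-flow conjecture, by a theorem of Kochol~\cite{Ko}.

\begin{conjecture}[Jaeger, Linial, Payan and Tarsi]\label{conj}
Every $5$-edge-connected graph is $\Z_3$-connected.
\end{conjecture}

Thomassen~\cite{Th} proved this with 8 in place of 5, and Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ} with 6. Recently Jafari~\cite{Ja1} showed that every graph with $k$ edge-disjoint spanning trees, and hence every $2k$-edge-connected graph, is strongly $\Z_k$-connected. For odd $k\ge11$, the examples of Han, Li, Wu and Zhang~\cite{HLWZ} show that edge-connectivity $2k-1$ is not enough.

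For random graphs of degree $2k-1$, earlier work has dealt with particular prescriptions. We write {\em a.a.s.} for ``with probability tending to 1 as the number $n$ of vertices grows'', where $n$ is even if the degree is odd. Pra{\l}at and Wormald~\cite{PW} proved that a random 5-regular graph a.a.s.\ has a nowhere-zero 3-flow, which is the case $k=3$, $t\equiv1$. The analogous case $k=2p+1$, $t\equiv p$ comes from Jaeger's circular flow conjecture. It was settled for large $p$ by Alon and Pra{\l}at~\cite{AP} and for $p=2$ by Delcourt, Huq and Pra{\l}at~\cite{DHP}. The cases $p=3,4$ are due to Greenhill, Isaev and Lewis~\cite{GIL} and to Li, Li and Liu (see~\cite{Ja2}). Jafari~\cite{Ja2} settled all $p$, and also obtained a strongly connected orientation. We treat all prescriptions at once.

\begin{theorem}\label{thm:main}
For every $k\ge3$, a random $(2k-1)$-regular graph is a.a.s.\ strongly $\Z_k$-connected. In particular, a random $5$-regular graph is a.a.s.\ $\Z_3$-connected.
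\end{theorem}

A random $d$-regular graph is a.a.s.\ $d$-edge-connected (see~\cite{Wo}), so degrees $d\ge2k$ are covered by~\cite{Ja1}. On the other hand, a prescription equal to $k-1$ at all vertices but one requires at least $(k-1)(n-1)$ edges. It therefore fails for large $n$ when $d\le2k-3$. This gives the exact range of odd degrees.

\begin{corollary}
Let $k\ge3$ and let $d\ge3$ be odd. A random $d$-regular graph is a.a.s.\ strongly $\Z_k$-connected if and only if $d\ge2k-1$.
\end{corollary}

The proof uses randomness only through two properties of a sequence of graphs $G_n$, where $G_n$ has $n$ vertices and $n$ runs through an infinite set.
\begin{itemize}
\item[(S)] For every $\delta>0$ there is $\varepsilon>0$ such that, for large $n$, every set of $s\le\varepsilon n$ vertices spans at most $(1+\delta)s$ edges.
\item[(E)] There is $\eta>0$ such that, for large $n$, every set of $s\le n/2$ vertices is joined to its complement by at least $\eta s$ edges.
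\end{itemize}

\begin{theorem}\label{thm:det}
If the graphs $G_n$ are simple and $(2k-1)$-regular and satisfy {\rm(S)} and {\rm(E)}, then $G_n$ is strongly $\Z_k$-connected for all large $n$.
\end{theorem}

For each $k$, the only degree left undecided for random regular graphs is $2k-2$. We expect the property to hold there too; for $k=3$ this would extend the theorem of Delcourt and Postle~\cite{DP} on 3-star decompositions of random 4-regular graphs. We have not proved this, but we obtain an approximate version.

\begin{theorem}\label{thm:approx}
Let the graphs $G_n$ be simple and $(2k-2)$-regular, with $o(n)$ cycles of each fixed length. For any prescriptions $t_n$ on $G_n$, there are orientations with $d^+(v)\equiv t_n(v)\pmod k$ at all but $o(n)$ vertices.
\end{theorem}

Our method differs from the small subgraph conditioning of~\cite{PW}. As in~\cite{Ja1} we minimise a cost, but ours is a piecewise linear function of the out-degrees. A counting argument shows that a minimiser has $o(n)$ wrong vertices. We then reduce this to a bounded number, and cancel the remaining errors by reversing finitely many trees and paths. These last steps take place in an ultraproduct, so we obtain no explicit bound on $n$.

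\section{Proof of Theorem~\ref{thm:main}}

Put $d=2k-1$. Random $d$-regular graphs a.a.s.\ satisfy (E), by Bollob\'as~\cite{Bo}. For (S), fix $\delta\in(0,1]$. In the pairing model (see~\cite{Wo}), the expected number of sets of $s\le\varepsilon n$ vertices spanning at least $m=\lceil(1+\delta)s\rceil$ edges is at most
$$
\binom ns2^{ds}(ds)^m\Big(\frac2{dn}\Big)^m\le\big(e\,2^{d+2}(s/n)^\delta\big)^s .
$$
For small $\varepsilon=\varepsilon(\delta)$, the sum of these bounds tends to 0. So if Theorem~\ref{thm:main} failed, we could choose orders $n_1<n_2<\cdots$ and counterexamples $G_{n_j}$ satisfying (E), and satisfying (S) for $\delta=1,1/2,\dots,1/j$ with these values of $\varepsilon$. It thus suffices to prove Theorem~\ref{thm:det}.

Suppose that Theorem~\ref{thm:det} is false. After passing to a subsequence, each $G_n$ has a prescription $t$ that is not realised. By (S), for fixed $r$ and large $n$, distinct cycles of length at most $r$ are at distance more than $r$. Since this holds for every $r$, there are $o(n)$ cycles of each fixed length.

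\step{Step 1. A partition of the vertices.}

The next lemma combines the local optimisation of Lov\'asz~\cite{Lo} with independent transversals, as Haxell, Szab\'o and Tardos~\cite{HST} did to obtain bounded monochromatic components. We use Haxell's theorem~\cite{Hax}: given disjoint vertex sets of size at least $2\Delta$ in a graph of maximum degree at most $\Delta$, some independent set contains one vertex from each.

\begin{lemma}\label{lem:part}
There is $R=R(d)$ with the following property. Let $F$ have maximum degree at most $d$ and girth greater than $R$, and let $p_0(v),p_1(v)\ge2$ be integers with sum $d-1$ for each vertex $v$. Then $V(F)$ has a partition $W_0\cup W_1$ such that, in any subgraph $H$ of $F[W_i]$, every vertex is within $H$-distance $R$ of a vertex $v$ with $\deg_H(v)<p_i(v)$.
\end{lemma}

\begin{proof}
Put $\Delta=2d^5$, $\ell=2\Delta+1$ and $R=d\ell+2$. Start with a partition minimising $\sum_i\big(|E(F[W_i])|-\sum_{v\in W_i}p_i(v)\big)$. If $v\in W_i$ has $j$ neighbours in $W_i$, then moving $v$ raises this quantity by at most $1+2(p_i(v)-j)$. So $j\le p_i(v)$, and we call $v$ {\em tight} if equality holds. A tight vertex has at most one tight neighbour on the other side, called its {\em partner}. Indeed, if it had two, moving all three would raise the quantity by at most $3-4$.

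Split each component of $F[W_0]$ and $F[W_1]$ with at least $\ell$ vertices into connected {\em blocks} of size between $\ell$ and $d\ell$. Each smaller component is also a block. In each block with at least two non-tight vertices, mark two of them. Say that two tight vertices {\em conflict} if they are within distance 4, or if they are within distance 2 of the two marked vertices of some block, respectively. Each vertex conflicts with at most $\Delta$ others. By Haxell's theorem we can choose a tight vertex in each unmarked block of size at least $\ell$, with no conflicts. A chosen vertex and its partner, if it has one, form a {\em clump}. Move every vertex of every clump to the other side. Different clumps are at distance at least 3, and $F$ has no triangles. Hence an unmoved vertex has at most one moved neighbour, and moved vertices on the same side are non-adjacent.

Let $H$ be a subgraph of the new side $i$, and suppose that all vertices within $H$-distance $R$ of $x$ have $\deg_H\ge p_i$. Either $x$ or one of its neighbours in $H$ is an unmoved vertex $u$. Consider any unmoved $w$ within $H$-distance $R$ of $x$. If a neighbour of $w$ arrived on side $i$, then $w$ is not tight, as otherwise $w$ would be its partner. So $w$ now has at most $p_i(w)$ neighbours on side $i$. Equality must hold, with all these edges in $H$. Therefore no neighbour of $w$ left side $i$, and either $w$ is tight or a neighbour of $w$ arrived.

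It follows by induction that the block $B$ of $u$ is unmoved and lies in $H$, and that each non-tight vertex of $B$ has a neighbour that arrived. If $B$ has marked vertices, their two such neighbours are distinct by the girth condition. They then lie in different clumps, whose chosen vertices conflict. So $B$ is unmarked, and being unmoved it has fewer than $\ell$ vertices. It is thus a whole component, and a tree. Leaves are not tight, so $B=\{u\}$. But then $\deg_H(u)\le1<p_i(u)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:U}
There is a constant $L$ such that, for large $n$, $V(G_n)$ has a partition $U_0\cup U_1$ with the following properties.
\begin{itemize}
\item[(a)] Vertices with $t=0$ lie in $U_0$, and those with $t=k-1$ lie in $U_1$.
\item[(b)] The sets $\Theta_0=\{v\in U_0:t(v)=1\}$ and $\Theta_1=\{v\in U_1:t(v)=k-2\}$ induce forests whose components have at most $L$ vertices.
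\item[(c)] If $H$ is a subgraph of $G_n[U_0]$ in which all but $m$ vertices satisfy $\deg_H(v)\ge2t(v)>0$, then $H$ has at most $Lm+o(n)$ vertices. The same holds for $U_1$ with $k-1-t$ in place of $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the subgraph induced by the vertices with $1\le t\le k-2$, and delete an edge from each cycle of length at most $R$. Apply Lemma~\ref{lem:part} with $p_0=2t$ and $p_1=2(k-1-t)$, and place the other vertices according to (a). Before the deleted edges are restored, $\Theta_i$ contains no cycle and no path on $2R+3$ vertices. The deleted edges are far apart, so the components of $G_n[\Theta_i]$ have bounded size. Move one vertex of each cycle in these components to the other side. Cycles of bounded length are far apart, so the components stay bounded and no new cycle appears. This gives (b). Only $o(n)$ edges were deleted and $o(n)$ vertices moved, so (c) follows from Lemma~\ref{lem:part}.
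\end{proof}

\step{Step 2. The cost function.}

Put $\pi(v)=2t(v)+1$ on $U_0$ and $\pi(v)=2t(v)$ on $U_1$. By (a), $t<\pi<t+k$. Let $c_v$ be the continuous function with $c_v(\pi)=0$ whose slopes on
$$
(-\infty,t],\qquad[t,\pi],\qquad[\pi,t+k],\qquad[t+k,\infty)
$$
are $-1,+1,-1,+1$ respectively. For an orientation $D$, put $c(D)=\sum_vc_v(d^+(v))$. Call $v$ {\em satisfied} if $d^+(v)\in\{t(v),t(v)+k\}$. The setting is unchanged if we reverse all edges, replace $t$ by $k-1-t$, and swap $U_0$ with $U_1$. This is what we mean by symmetry below.

Fix $D$. A set of $j$ edges at $v$ is {\em cheap} if reversing it raises $c_v$ by less than $j$, and hence by at most $j-2$. For example, an in-edge and an out-edge form a cheap set. Each edge $vw$ carries two {\em arrows}, regardless of its direction in $D$: one points out of $v$ and into $w$, and the other points the opposite way.

Given a set $A_0$ of arrows, define $A_1,A_2,\dots$ as follows. To obtain $A_{s+1}$ from $A_s$, add the arrow out of $v$ along $e$ whenever $e$ belongs to a cheap set at $v$ whose other edges all carry arrows of $A_s$ into $v$. Call $v$ {\em ripe at stage $s$} if all the edges of some cheap set at $v$ carry arrows of $A_s$ into $v$.

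\begin{lemma}\label{lem:count}
Suppose that $v$ is not ripe at stage $s$, and that $g$ arrows of $A_s$ point into $v$. Then at least $g$ arrows of $A_{s+1}$ point out of $v$. If exactly $g$ do, then $v$ is satisfied. If in addition one of the $g$ incoming arrows lies on an in-edge of $v$, then $v\in U_0$ and $d^+(v)=t(v)=g$.
\end{lemma}

\begin{proof}
Write $y=d^+(v)$. If $g=0$ and $v$ is not satisfied, then some single edge at $v$ is cheap, and it gives an outgoing arrow. So let $g>0$. As $v$ is not ripe, the $g$ arrows lie all on in-edges or all on out-edges, and by symmetry we may assume the former. Each of the $y$ out-edges then carries an outgoing arrow of $A_{s+1}$.

Since $v$ is not ripe, $c_v$ increases on $[y,y+g]$. So either $y\ge t+k$, or $t\le y$ and $y+g\le\pi$. In the first case $g\le d-y<k\le y$. In the second case, if $y>t$ then $g\le2t+1-y<y$. It remains to consider $y=t\le g\le\pi-t$. If $g=\pi-t$, then the $g$ edges and any further in-edge form a cheap set. This gives at least $d-g$ outgoing arrows, and $d-g>g$ because $g\le k-1$. Otherwise $g=t$ and $\pi=2t+1$, so $v\in U_0$.
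\end{proof}

Let $X_s$ be the set of non-ripe vertices for which the inequality of Lemma~\ref{lem:count} is strict. Summing over the vertices gives
\begin{equation}\label{eq:growth}
|A_{s+1}|-|A_s|\ \ge\ |X_s|-d\,|\{v:v\text{ is ripe at stage }s\}|,\qquad\text{while }|A_s|\le dn .
\end{equation}

\begin{lemma}\label{lem:unfold}
Suppose that $v$ is ripe at stage $s$ and that the ball of radius $s+1$ about $v$ induces a tree. Then this tree has a subtree $Q$, with a set $Z$ of its leaves, such that:
\begin{itemize}
\item[(a)] an arrow of $A_0$ points out of each $z\in Z$ along $Q$;
\item[(b)] at each other vertex $u$ of $Q$, the edges of $Q$ form a cheap set; if $u$ is satisfied, this set is an in-edge and an out-edge, or is at most $k$ edges of the same direction whose reversal carries $d^+(u)$ past $\pi(u)$;
\item[(c)] reversing $Q$ raises $\sum_{u\notin Z}c_u$ by at most $|Z|-2$.
\end{itemize}
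\end{lemma}

\begin{proof}
Take a minimal cheap set witnessing that $v$ is ripe. The arrow into $v$ on each of its edges either belongs to $A_0$, in which case we put the other end into $Z$, or was added because of a cheap set at the other end. In the latter case include a minimal such set, and continue in the same way. The stage decreases at each step, so we stay within the ball. Minimality gives (b). The increase in (c) is at most $\sum_{u\in V(Q)\setminus Z}(\deg_Q(u)-2)=|Z|-2$.
\end{proof}

\begin{lemma}\label{lem:few}
If $c(D)$ is within $o(n)$ of its minimum, then $o(n)$ vertices are unsatisfied.
\end{lemma}

\begin{proof}
Take $A_0=\emptyset$ and suppose that $\alpha n$ vertices are unsatisfied, with $\alpha>0$ fixed. For some $s\le2d/\alpha$ we have $|A_{s+1}|-|A_s|\le\alpha n/2$. By~\eqref{eq:growth}, $\Omega(n)$ vertices are ripe at that stage. We can choose $\Omega(n)$ of them whose balls of radius $s+1$ are disjoint and induce trees. Reversing the subtrees from Lemma~\ref{lem:unfold} lowers $c(D)$ by $\Omega(n)$.
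\end{proof}

\step{Step 3. States and basins.}

A {\em state} is a pair $(D,a)$, where $D$ is an orientation and $a(v)\in\{t(v),t(v)+k\}$ for each $v$. Call $v$ {\em low} or {\em high} according to these two cases. We regard $v$ as carrying $|d^+(v)-a(v)|$ {\em units}, which are {\em positive} if $d^+(v)>a(v)$ and {\em negative} otherwise. Our aim is to find a state with no units. The {\em cost} of a state is its number of units plus $\sum_vc_v(a(v))$. For fixed $D$, the least cost is $c(D)$. The {\em excess} of a state is its cost minus the least cost of any state.

A vertex is {\em low-soft} if it is low and $\pi=t+1$, and {\em high-soft} if it is high and $\pi=t+k-1$. Switching $a(v)$ at such a vertex lowers $c_v(a(v))$ by $k-2$. Call a vertex {\em branching} if it has out-degree at least 2, or lies in $\Theta_0$ and has out-degree 1. A vertex that is not low-soft and carries no negative unit is branching. Write $e^+(S)$ for the number of edges directed out of a set $S$.

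\begin{lemma}\label{lem:branch}
There are $\varepsilon,\gamma>0$ such that, for large $n$ and any orientation of $G_n$, every set $S$ of at most $\varepsilon n$ branching vertices has $e^+(S)\ge\gamma|S|$.
\end{lemma}

\begin{proof}
Let $S_2$ consist of the vertices of $S$ with out-degree at least 2. By Lemma~\ref{lem:U}(b), a directed walk from any vertex of $S$ meets $S_2$ or leaves $S$ within $L$ steps. So $|S|\le C(|S_2|+e^+(S))$ with $C=d^{L+1}$. Summing out-degrees and applying (S) with $\delta=1/(2C)$ gives $|S|+|S_2|\le(1+\delta)|S|+e^+(S)$. Hence $e^+(S)\ge|S|/(4C)$.
\end{proof}

We now pass to the ultraproduct $G$ of the graphs $G_n$ along a non-principal ultrafilter; see~\cite{ES} for the construction and its measure. A set, path, state or integer is {\em internal} if it is given by a sequence of such objects, one for each $n$. A statement about internal objects holds precisely when it holds for a set of $n$ in the ultrafilter. All states will be internal. An internal integer is {\em finite} if it is an ordinary integer.

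The limit of $|S_n|/n$ extends to a complete probability measure $\mu$ on $V(G)$, and every measurable set differs from an internal set by a null set. {\em Components} of $G$ are defined using finite paths. The {\em forward cone} of $v$ is the set of vertices reached from $v$ by finite directed paths, and the {\em backward cone} is defined likewise. As degrees are bounded, the components meeting a null set form a null set. Almost every vertex lies in a component that is a tree. By (E), a measurable union of components has measure 0 or 1.

Fix a state $(D,a)$ of finite excess. Almost every vertex is satisfied, by Lemma~\ref{lem:few}. A satisfied vertex that carries units contributes at least 2 to the excess, so almost every vertex carries no unit. Call a measurable set {\em closed} if almost none of its vertices has an out-neighbour outside it. A {\em basin} is a closed set of positive measure with almost no low-soft vertices that is minimal up to null sets. We identify basins that differ by a null set, and represent each by an internal set.

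\begin{lemma}\label{lem:basin}
There are finitely many basins. For almost every vertex, the forward cone contains a low-soft vertex or meets a basin. Each basin $B$ has an internal subset $K_B$ of positive measure such that:
\begin{itemize}
\item[(a)] if $S$ is internal and $e^+(S)$ is finite, then $K_B\cap S$ or $K_B\setminus S$ is finite;
\item[(b)] both cones of almost every vertex of $B$ contain infinitely many vertices of $K_B$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be closed, of positive measure, and with almost no low-soft vertices. Up to a null set, $X$ is an internal set of branching vertices with $e^+(X)=o(n)$. So $\mu(X)\ge\varepsilon$ by Lemma~\ref{lem:branch}. Choose a decreasing sequence of closed subsets of positive measure, the $i$th having measure within $1/i$ of the infimum available inside its predecessor. Their intersection has measure at least $\varepsilon$ and is a basin. Distinct basins are almost disjoint by minimality, so there are at most $1/\varepsilon$ of them. The vertices whose forward cones contain no low-soft vertex and meet no basin form a closed set containing no basin, and this set is therefore null.

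For (a) we use Reed's argument for finding well-linked sets~\cite{Re}. Let $K=K_B$ be a smallest internal subset of $B$ such that each strong component of $D[B\setminus K]$ has at most $|B|/2$ vertices. Here strong components are formed in each $G_n$. If $K$ were null, a topological ordering of these components would give a closed subset of $B$ with measure between $\mu(B)/4$ and $3\mu(B)/4$. So $\mu(K)>0$.

Suppose that $e^+(S)=j$ and that there are sets $X\subseteq K\cap S$ and $Y\subseteq K\setminus S$ of size $j+1$. Let $T$ be the set of tails of the edges leaving $S$. The set $(K\setminus X)\cup T$ is smaller than $K$, so deleting it from $D[B]$ leaves a strong component with more than $|B|/2$ vertices. This component must meet $X$, and it avoids $T$, so it lies in $S$. The same argument with $Y$ gives more than $|B|/2$ vertices of $B$ outside $S$, which is impossible.

For (b), let $K'\subseteq K$ have positive measure. The vertices of $B$ whose backward cones meet $K'$ form a closed set, as do those whose forward cones miss $K'$. By minimality, the first set is almost all of $B$ and the second is null. Now split $K$ into arbitrarily many parts of positive measure.
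\end{proof}

By symmetry we also obtain finitely many {\em springs}, defined using in-neighbours and high-soft vertices. Their sets $K_B$ also satisfy (a) and (b). Let $\cA$ be the list of all basins and springs, where a set that is both is listed twice.

\step{Step 4. Moving and cancelling units.}

We continue with a fixed state of finite excess. A {\em move} is a finite subtree $Q$ of $G$, with at least one edge and no units, such that at each non-leaf vertex its edges are one in-edge and one out-edge, or $k$ in-edges, or $k$ out-edges. To {\em perform} $Q$ is to reverse its edges and switch $a$ at the vertices of the last two kinds. This creates one unit at each leaf and no others. A leaf is {\em positive} or {\em negative} according to the sign of its unit, so the positive leaves are the heads of their edges in $D$. Let $w(Q)$ be the resulting change in $\sum_vc_v(a(v))$.

A positive leaf may be {\em labelled} by $B\in\cA$ if its forward cone contains infinitely many vertices of $K_B$. A negative leaf may be so labelled if its backward cone does. A label is {\em proper} if it is a basin on a positive leaf or a spring on a negative leaf. For a move with some of its leaves labelled, let $x(Q)\in\Z^{\cA}$ have as its $B$-coordinate the number of proper labels $B$ minus the number of improper labels $B$. The {\em type} of $Q$ consists of $x(Q)$, $w(Q)$ and the number of unlabelled leaves.

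Discard a null set of components so that each remaining one is a tree with no units, in which all the above almost-everywhere statements about basins and springs hold everywhere. There are countably many types, so we may also discard the components containing a type that occurs only on a null set. Call the remaining components {\em generic}. From now on, all moves lie in generic components. Any such move can be replaced by one of the same type in a component avoiding any given null set.

Let $\cU$ be a finite set of units. A {\em routing} of $\cU$ labels each positive unit by a basin and each negative unit by a spring, and provides infinitely many {\em systems} of paths. Each system consists of edge-disjoint internal directed paths, one for each unit, leading from a positive unit labelled $B$ to $K_B$, or from $K_B$ to a negative unit labelled $B$. We require that the ends in the sets $K_B$ are all distinct, over all systems, and that all the paths together cover a null set. Let $x(\cU)\in\Z^{\cA}$ count the labels. A routing of $\cU$ restricts to a routing of any subset.

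\begin{lemma}\label{lem:cancel}
Let $\cU$ have a routing, and let $Q_1,\dots,Q_s$ be moves, not necessarily distinct, with $m$ unlabelled leaves in total. If $x(\cU)+\sum_ix(Q_i)=0$, then there is a state in which the number of units has changed by $m-|\cU|$ and the cost has changed by $m-|\cU|+\sum_iw(Q_i)$.
\end{lemma}

\begin{proof}
We may assume that the moves lie in distinct components that avoid all paths of the routing. Perform them, and call the resulting orientation $D'$. List the units of $\cU$ and those at labelled leaves. Let the $j$th of these have position $z_j$, sign $\sigma_j\in\{1,-1\}$ and label $B_j$. By hypothesis, the signs of the units with any given label sum to 0.

We must reorient $G$ so as to remove exactly these units. Hakimi's theorem~\cite{Hak} says that a finite graph has an orientation with out-degrees $y(v)$ if and only if these sum to $|E|$ and their sum over each set $S$ is at least the number of edges spanned by $S$. Thus it suffices to prove, for every internal set $S$, that
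\begin{equation}\label{eq:cut}
e^+_{D'}(S)\ \ge\ \sum_j\sigma_j\mathbf 1[z_j\in S].
\end{equation}
We may assume that the left side is finite, and then so is $e^+_D(S)$. Put $\chi_B=1$ if $K_B\setminus S$ is finite, and $\chi_B=0$ if $K_B\cap S$ is finite. The right side of~\eqref{eq:cut} equals $\sum_j\sigma_j(\mathbf 1[z_j\in S]-\chi_{B_j})$. We assign an edge leaving $S$ to each positive term.

For the units of $\cU$, choose a system whose ends avoid the finitely many vertices of the sets $K_B$ at which the indicator of $S$ differs from $\chi_B$. If the term of a unit is positive, then its path starts in $S$ and ends outside $S$.

Next let $z_j$ be a positive leaf with a positive term. Then $z_j\in S$, while its forward cone contains a vertex of $K_{B_j}\setminus S$. So a path in this cone leaves $S$. For a negative leaf with a positive term, the backward cone similarly contains a path from $S$ to $z_j\notin S$. These cones lie in different branches of a tree and use no edge of the move. Hence all the assigned edges are distinct, and they have the same direction in $D$ and $D'$.
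\end{proof}

Call a state of finite excess {\em extremal} if
\begin{itemize}
\item[(X1)] no state of equal or smaller cost has more units, and
\item[(X2)] no state of smaller cost has a number of units differing from its own by a finite amount.
\end{itemize}

\begin{lemma}\label{lem:route}
In an extremal state, every finite set $\cU$ of units has a routing.
\end{lemma}

\begin{proof}
Let $z$ carry a positive unit, and let $S$ be the set of vertices reached from $z$ by internal directed paths. No vertex of $S$ carries a negative unit, since reversing a path to it would lower the cost by 2. So reversing a path moves the unit to any chosen $u\in S$. This preserves the cost and the number of units, and hence gives another extremal state.

Suppose that $u$ is low-soft, and that it now carries $j\ge1$ units. Switching $a(u)$ changes the cost by $|j-k|-j-(k-2)$. For $j\ge2$ this is negative, contrary to (X2). For $j=1$ it is zero and the number of units rises by $k-2$, contrary to (X1). Thus $S$ contains no low-soft vertex, and all its vertices are branching.

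By Lemma~\ref{lem:branch}, more than $\varepsilon n$ vertices are reached from $z$ by directed paths of length $O(\log n)$. By Lemma~\ref{lem:basin}, the forward cone of almost every one of them contains infinitely many vertices of $K_B$ for some basin $B$. We can therefore move the unit into such a set $K_B$ along a null path, with its new position outside any given finite set. The new state is extremal, has the same $a$, and agrees with the old one on almost all components. So we may continue with the other units of $\cU$, treating negative units symmetrically. We keep the new positions distinct from each other and from the old ones.

The edges whose direction has changed decompose, in $D$, into directed cycles and paths. The paths start at the old positions of positive units or the new positions of negative units. They end at the new positions of positive units or the old positions of negative units. No path leads from a positive unit to a negative unit, so the paths form a system for some labelling. Repeat the construction from $(D,a)$ infinitely often, always using new ends. Infinitely many of the resulting systems have the same labelling.
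\end{proof}

\step{Step 5. Bounding the number of units.}

\begin{lemma}\label{lem:gain}
In any state of finite excess, for each $B\in\cA$ there is a move $Q$ whose labels are all improper and equal to $B$, such that
$$
w(Q)+\#\{\text{unlabelled leaves}\}-\#\{\text{labelled leaves}\}\le-2 .
$$
\end{lemma}

\begin{proof}
By symmetry let $B$ be a basin. Let $A_0$ consist of the arrows from tail to head on the edges inside $B$. Suppose that the set of ripe vertices is null at every finite stage. Then $\sum_s\mu(X_s)\le d$ by~\eqref{eq:growth}, so $\mu(X_s)\to0$. Let $d_B^-(v)$ be the number of in-neighbours of $v$ in $B$. This is positive almost everywhere on $B$, by Lemma~\ref{lem:basin}(b) and the fact that $B$ is closed. Lemma~\ref{lem:count} now shows that almost every $v\in B$ satisfies
$$
v\in U_0\qquad\text{and}\qquad d^+(v)=t(v)\ge d_B^-(v)\ge1 .
$$
As $B$ is closed, $d^+$ and $d_B^-$ have the same average over $B$, so they agree almost everywhere on $B$. Thus almost every vertex of $G[B\cap U_0]$ has degree $2t(v)>0$ in that graph. This contradicts Lemma~\ref{lem:U}(c).

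So some generic vertex is ripe at a finite stage, and Lemma~\ref{lem:unfold} gives a tree $Q$ and a set $Z$. A single edge at a satisfied vertex is not cheap, so $Z$ is the set of all leaves. These are tails lying in $B$, and we label them by $B$. At each vertex whose edges in $Q$ carry the out-degree past $\pi$, add edges of the same direction until there are $k$. This is possible because a low vertex has at least $k$ in-edges and a high vertex has at least $k$ out-edges. Each added edge creates one unlabelled leaf, and its reversal lowers $c_u$ by 1 at the vertex $u$ where it was added. The result is a move, and the inequality follows from Lemma~\ref{lem:unfold}(c).
\end{proof}

\begin{lemma}\label{lem:finite}
For every finite $r$, the largest number of units in a state of excess at most $r$ is finite.
\end{lemma}

\begin{proof}
The maximum is attained, since it is attained for each $n$. If the lemma fails, take the least $r$ for which it does, and a state attaining the maximum. This state is extremal. Choose a move from Lemma~\ref{lem:gain} for each $B\in\cA$, and let $J\ge1$ bound their numbers of labelled leaves. Route $J|\cA|+1$ units by Lemma~\ref{lem:route}. At least $J$ of them have the same label $B$. Keep as many of these as the move for $B$ has labelled leaves. Lemma~\ref{lem:cancel} then lowers the cost by at least 2 and changes the number of units by a finite amount, contrary to (X2).
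\end{proof}

From now on, fix a state of excess 0 with as many units as possible. It is extremal, and its set $\cU$ of units is finite.

\begin{lemma}\label{lem:complete}
A move can be extended beyond any unlabelled leaf so that this leaf is replaced by properly labelled leaves. The extension does not change $w(Q)+\#\{\text{leaves}\}$.
\end{lemma}

\begin{proof}
By symmetry let the leaf $z$ be positive. If its forward cone contains no low-soft vertex, then $z$ can be labelled by a basin. Otherwise append a directed path, possibly trivial, from $z$ to a low-soft vertex, and add $k-1$ further in-edges at that vertex. This lowers $w$ by $k-2$ and raises the number of leaves by $k-2$. Treat the new leaves in the same way.

At every step, the added part together with the original edge at $z$ is itself a move, with $w+\#\{\text{leaves}\}=2$. Performing it gives a state of excess 2 with a unit at each leaf. By Lemma~\ref{lem:finite} the number of leaves stays bounded, so the process ends.
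\end{proof}

\step{Step 6. Removing the last units.}

Let $\Lambda\subseteq\Z^{\cA}$ be the set of finite sums of vectors $x(Q)$, where $Q$ ranges over the moves with all leaves labelled. We first show that $\Lambda$ is a group.

For any such moves $Q_1,\dots,Q_s$, we can erase $\|\sum_ix(Q_i)\|_1$ labels so that the vectors sum to 0. Our state has least cost, so Lemma~\ref{lem:cancel}, applied with an empty set of units, gives
\begin{equation}\label{eq:lower}
\sum_iw(Q_i)\ \ge\ -\Big\|\sum_ix(Q_i)\Big\|_1 .
\end{equation}
Write $\mathbf e_B$ for the standard basis vectors of $\Z^{\cA}$. Lemmas~\ref{lem:gain} and~\ref{lem:complete} provide an integer $J\ge1$ and fully labelled moves $Q_B$, for $B\in\cA$, such that
$$
x(Q_B)\ge-J\mathbf e_B\quad\text{coordinatewise},\qquad w(Q_B)+\sum_{B'\in\cA}x(Q_B)_{B'}\le-2 .
$$
Start from any integer vector $z\ge0$, and add $x(Q_B)$ whenever the $B$-coordinate is at least $J$. After $s$ steps we have a vector $z'\ge0$, and the moves used satisfy $\sum w+\|z'\|_1-\|z\|_1\le-2s$. By~\eqref{eq:lower} we also have $\sum w\ge-\|z'\|_1-\|z\|_1$, so $s\le\|z\|_1$. Hence the process stops, and $z+\Lambda$ meets the box $[0,J)^{\cA}$.

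Take a generic edge inside a basin $B$, label its head by $B$, and extend its tail by Lemma~\ref{lem:complete}. The resulting move has $x\ge\mathbf e_B$. Springs are symmetric, so $\Lambda$ contains a strictly positive vector. Consequently $z+\Lambda$ meets the box for {\em every} $z\in\Z^{\cA}$. Given $\lambda\in\Lambda$, we can now choose points $z_0,z_1,\dots$ of the box with $z_{i+1}\in z_i+\lambda+\Lambda$. Two of them coincide, and this shows that $-\lambda\in\Lambda$.

We next determine the classes of the vectors $\mathbf e_B$ in $\Z^{\cA}/\Lambda$. Regard a generic edge $e$ as a move. It has fully labelled extensions beyond its head and beyond its tail, where simply labelling an end counts as an extension. Any head extension combines with any tail extension to form a move. So the labels of all head extensions sum to the same class $\alpha(e)\in\Z^{\cA}/\Lambda$, and those of all tail extensions sum to $-\alpha(e)$.

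If $e$ enters $v$ and $f$ leaves $v$, then $f$ together with a head extension of $f$ is a head extension of $e$. Hence $\alpha(e)=\alpha(f)$. Also, any $k$ edges of the same direction at $v$, extended away from $v$, form a move, so their values of $\alpha$ sum to 0. Since $d>k$, it follows in all cases that the edges at $v$ have a common value. Since $d=2k-1$, some $k$ of them have the same direction, and so $k$ times this value is 0.

Thus $\alpha$ is constant on each generic component. It is measurable and takes countably many values, so by (E) it equals a single class $\alpha$ almost everywhere, with $k\alpha=0$. Considering an edge inside $B$, we see that $\mathbf e_B$ has class $\alpha$ if $B$ is a basin, and class $-\alpha$ if $B$ is a spring.

Finally, route $\cU$ by Lemma~\ref{lem:route}. The number of positive units minus the number of negative units is $|E|-\sum_va(v)$, which is divisible by $k$ because $t$ is a prescription. Therefore $x(\cU)$ has class 0, and $-x(\cU)\in\Lambda$. Lemma~\ref{lem:cancel} now gives a state with no units. So $t$ is realised in $G_n$ for some $n$, a contradiction. This proves Theorem~\ref{thm:det}, and with it Theorem~\ref{thm:main}.\qed

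\section{Proof of Theorem~\ref{thm:approx}}

Let $d=2k-2$, and define $c_v$ as in Step~2, but with $\pi=2t+1$ at every vertex. No partition is needed. Reversing all edges now corresponds to replacing $t$ by $k-2-t$ when $t\le k-2$. When $t=k-1$, the function $c_v$ equals $|y-t|$ plus a constant on $[0,d]$, and reversal leaves it unchanged.

The first two assertions of Lemma~\ref{lem:count} remain true, and only the case $y=t$, $g=\pi-t=t+1$ of the proof changes. In that case $t+g\le d$ forces $t\le k-2$. So the $g$ edges and any further in-edge still form a cheap set, and there are at least $d-g\ge g$ outgoing arrows. This inequality need not be strict, but the vertex is satisfied.

The proof of Lemma~\ref{lem:few} uses only these two assertions, Lemma~\ref{lem:unfold}(c), and the fact that there are $o(n)$ cycles of each fixed length. Hence an orientation minimising $c(D)$ has $o(n)$ unsatisfied vertices.\qed

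\end{document}
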